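\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\partial_t}
\newcommand{\ps}{\partial_\sigma}
\newcommand{\pnu}{\partial_\nu}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\smallskip\noindent$\bullet$ {\bf Step #1.}}

\title{Null controllability of Ginzburg-Landau equations with dynamic boundary conditions in every dimension, by one real control on a measurable set}
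\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the complex Ginzburg-Landau equation with dynamic boundary conditions and a dissipative nonlinearity of any degree $p>1$, in any dimension $d\geq2$. We prove that initial states which are small in $L^2$ can be steered to zero by a bounded control supported in an arbitrary space-time set of positive measure. No subcriticality condition is imposed. A real-valued control suffices if and only if the equation has a non-real coefficient, although the linearized system is never controllable by real controls. When the control region is a cylinder which leaves out a ball, we show that the radius of null controllability has the exact order $e^{-C/T}$ for small $T$, and is infinite for large $T$. An example shows that the surface diffusion cannot be removed.
\end{abstract}

\section{Introduction and main results}

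\subsection{Introduction}
Throughout, $\Omega$ is a bounded connected open subset of $\R^d$, $d\geq2$, whose boundary $\Gamma$ is $C^2$. For $a,b,c>0$, $\alpha,\gamma\in\R$ and $p>1$, we study the system
\begin{align}\label{sys}
\begin{cases}
\pt u-a(1+\alpha i)\Delta u+c(1+\gamma i)|u|^{p-1}u=\one_{\D}h,&\text{in }\Omega\times(0,T),\\
\pt u_\Gamma+(1+\alpha i)(a\pnu u-b\Delta_\Gamma u_\Gamma)+c(1+\gamma i)|u_\Gamma|^{p-1}u_\Gamma=0,&\text{on }\Gamma\times(0,T),\\
u=u_\Gamma,&\text{on }\Gamma\times(0,T),\\
(u(0),u_\Gamma(0))=(u_0,u_{\Gamma,0}),&\text{in }\Omega\times\Gamma.
\end{cases}
\end{align}
The control $h$ acts on a measurable set $\D\subset\Omega\times(0,T)$, $\nu$ is the outward normal, and $\Delta_\Gamma$ is the Laplace-Beltrami operator.

Carre\~no, Mercado and Morales \cite{CMM} proved that \eqref{sys} is locally null controllable when $p=3$, $d\in\{2,3\}$ and $\alpha\gamma\neq0$. In their theorem the initial state is small in $H^1(\Omega)\times H^1(\Gamma)$, the control is complex-valued, and $\D=\omega\times(0,T)$ with $\omega$ open. Our aim is to remove all these restrictions, and to determine how large the initial state may be.

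\subsection{Previous results}
For Dirichlet boundary conditions and open control regions, null controllability of Ginzburg-Landau equations was established by Fu \cite{Fu} and by Rosier and Zhang \cite{RZ}. The closest recent work is that of Xiao and Zhang \cite{XZ}. They treat the cubic equation with Dirichlet conditions and an additional linear term, for $d\leq3$ and data small in $H^1_0(\Omega)$. They allow measurable control sets, use a real control when $\alpha\neq0$, and show that the minimal control time for data of small size $\eps$ is of order $1/|\log\eps|$. For the real dissipative heat equation, lower bounds of this type are due to Ani\c{t}a and Tataru \cite{AT}. The local results in \cite{CMM,RZ,XZ} are set in spaces where the nonlinearity is a perturbation of the linear equation. The space $L^2$ is supercritical when $p>1+4/d$, which includes the cubic equation for $d\geq3$.

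Observability of the heat equation from measurable sets is proved in \cite{AEWZ}. For linear systems with fewer controls than equations, it is characterized by a Kalman condition at each eigenvalue \cite{CLB}. This condition fails for \eqref{sys} with a real control, whatever $\alpha$ is: the linearized system conserves the imaginary part of $\int_\Omega u\,dx+\int_\Gamma u_\Gamma\,dS$. Parabolic systems which are controllable only through an odd nonlinear coupling are studied in \cite{CGR,LBT}, for open control regions and bounded data.

For the heat equation with dynamic boundary conditions and $b>0$, null controllability is due to Maniar, Meyries and Schnaubelt \cite{MMS}. The case $b=0$, $d\geq2$ is listed as an open problem in \cite[Section 4]{CM}, where a positive answer is expected.

\subsection{General setting}
We regard a pair $(u,u_\Gamma)$ as a single function $u$ on $\overline\Omega$, equipped with the measure $dm=dx+dS$. We write $\LL^q=L^q(\overline\Omega,m)$, with norm $\|\cdot\|_q$, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and the Hermitian product of $\LL^2$. Controls are extended by zero outside $\D$. Let $\HH^k$ be the space of pairs in $H^k(\Omega)\times H^k(\Gamma)$ with $u|_\Gamma=u_\Gamma$. The form
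\[
\fa(u,v)=a\int_\Omega\nabla u\cdot\nabla\overline v\,dx+b\int_\Gamma\nabla_\Gamma u\cdot\nabla_\Gamma\overline v\,dS,\qquad \fa(u)=\fa(u,u),
\]
with domain $\HH^1$, defines a nonnegative self-adjoint operator $A$ with compact resolvent. One has $D(A)=\HH^2$ and $Au=(-a\Delta u,\,a\pnu u-b\Delta_\Gamma u)$; see \cite{MMS} and \cite[Section 2]{CMM}. Let $(e_j)$ be an orthonormal basis of real eigenfunctions, with eigenvalues $\lambda_j$. For $\mu\geq1$, let $\Pi_\mu$ be the orthogonal projection onto $\E_\mu=\operatorname{span}\{e_j:\lambda_j\leq\mu^2\}$.

The form $\fa$ is a Dirichlet form and $\HH^1\subset\LL^{2(d+1)/(d-1)}$. Hence $\|e^{-tA}v\|_\infty\leq Ct^{-(d+1)/4}\|v\|$ for $0<t\leq1$, by \cite[Section 2.4]{Davies}. Taking $t=\mu^{-2}$, and then using duality, we get
\begin{equation}\label{bern}
\|v\|_\infty\leq C\mu^d\|v\|\quad(v\in\E_\mu),\qquad \|\Pi_\mu g\|\leq C\mu^d\|g\|_1\quad(g\in\LL^1).
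\end{equation}

With $\kappa=1+\alpha i$ and $F(z)=c(1+\gamma i)|z|^{p-1}z$, system \eqref{sys} reads
\begin{equation}\label{eq}
u'+\kappa Au+F(u)=h,\qquad u(0)=u_0.
\end{equation}
A \emph{weak solution} on a bounded interval $I$ is a function
\[
u\in C(\overline I;\LL^2)\cap L^2(I;\HH^1)\cap L^{p+1}(I;\LL^{p+1})
\]
which satisfies the equation when tested against elements of $\HH^1\cap\LL^{p+1}$. Such solutions exist for all $u_0\in\LL^2$ and $h\in L^2(I;\LL^2)$. We say that $h$ \emph{steers $u_0$ to zero at time $T$} if \eqref{eq} has a weak solution with $u(T)=0$. All constants may depend on $\Omega,a,b,c,\alpha,\gamma,p$.

\subsection{Main results}

\begin{theorem}\label{main}
Let $d\geq2$, $p>1$, $a,b,c>0$, $\alpha,\gamma\in\R$ and $T>0$. Let $\D\subset\Omega\times(0,T)$ have positive measure. There exist $\delta,C>0$ with the following properties.
\begin{itemize}
\item[(i)] Every $u_0\in\LL^2$ with $\|u_0\|\leq\delta$ is steered to zero at time $T$ by a control $h\in L^\infty(\D;\mathbb C)$ with $\|h\|_{L^\infty}\leq C\|u_0\|$.
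\item[(ii)] If $(\alpha,\gamma)\neq(0,0)$, every such $u_0$ is steered to zero at time $T$ by a real control $h\in L^\infty(\D;\R)$ with $\|h\|_{L^\infty}\leq\|u_0\|^{1/(2p)}$.
\item[(iii)] If $\alpha=\gamma=0$, no control in $L^2(\D;\R)$ steers a constant $u_0=i\eps$, $\eps>0$, to zero.
\end{itemize}
\end{theorem}

We do not claim uniqueness of weak solutions in the supercritical range, and we do not need it. The controls in (i) and (ii) are sampled feedbacks: there are fixed times $t_n$ such that the control on $(t_n,t_{n+1})$ depends only on $u(t_n)$. \emph{Every} weak solution of the closed-loop system vanishes at time $T$. Part (i) contains the theorem of \cite{CMM}; see Remark \ref{rem:unique}.

Next, let $\D=\omega\times(0,T)$ and $\mathbb K\in\{\R,\mathbb C\}$. Let $\delta_{\mathbb K}(T)\in[0,\infty]$ be the supremum of the numbers $\delta$ such that every $u_0$ with $\|u_0\|\leq\delta$ is steered to zero at time $T$ by a control in $L^2(\D;\mathbb K)$.

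\begin{theorem}\label{radius}
Let $d,p,a,b,c,\alpha,\gamma$ be as in Theorem \ref{main}, and let $\omega\subset\Omega$ have positive measure. If $\mathbb K=\R$, assume that $(\alpha,\gamma)\neq(0,0)$. There exist $C,T_0>0$ such that:
\begin{itemize}
\item[(i)] $\delta_{\mathbb K}(T)\geq e^{-C/T}$ for $0<T\leq1$, and $\delta_{\mathbb K}(T)=\infty$ for $T\geq T_0$.
\item[(ii)] If $\Omega\setminus\omega$ contains a ball, then $\delta_{\mathbb K}(T)\leq e^{-1/(CT)}$ for $0<T\leq1/C$.
\item[(iii)] If $|\Omega\setminus\omega|=0$, then $\delta_{\mathbb C}(T)=\infty$ for every $T>0$.
\end{itemize}
\end{theorem}

Thus \eqref{sys} is globally null controllable in a time independent of the initial state. If $|\partial\omega|=0$, it is globally null controllable in every time by complex controls if and only if $\omega$ is dense in $\Omega$. We do not decide this last question when $\Omega\setminus\omega$ has positive measure but contains no ball, even up to a null set.

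The assumption $b>0$ is needed. When $b=0$, the form domain $\HH^1$ is replaced by $H^1(\Omega)$.

\begin{proposition}\label{bzero}
Let $b=0$, let $\Omega$ be the unit ball of $\R^d$, $d\geq2$, and let $\D=\{|x|<\varrho\}\times(0,T)$ with $0<\varrho<e^{-aT}$. Then the conclusion of Theorem \ref{main}(i) is false, and the linear system $(c=0)$ is not null controllable at time $T$.
\end{proposition}

For $\alpha=0$, this answers the question of \cite{CM} in the negative.

\begin{remark}
In the proofs of Theorem \ref{main}(i),(ii) and Theorem \ref{radius}, the boundary conditions enter only through the properties of the form $\fa$ leading to \eqref{bern}, and through Proposition \ref{spec}. These also hold for the Dirichlet Laplacian \cite{Davies,AEWZ}. The same statements therefore hold for Dirichlet conditions.
\end{remark}

The proof of Theorem \ref{main} rests on two ideas. First, the energy identity bounds $F(u)$ in $L^1$ by a superlinear power of the data, for all $d$ and $p$. This suffices to compare the low frequencies of $u$ with those of a linear solution, while the energy controls the high frequencies. A state of size $\eps$ is thereby reduced to size $\eps^{1+\beta}$ in a time $C/|\log\eps|$. We then iterate, as in the time-splitting methods of \cite{LR,LTT,Marbach}.

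Second, a real control can imitate a complex one. We use it to create many concentrated pulses with disjoint supports, whose nonlinear self-interaction supplies the missing imaginary force on average. The use of compactly supported trajectories and of an odd coupling is inspired by \cite{CGR,LBT}. Generating missing forces through the nonlinearity is also the principle of \cite{AS}.

Section \ref{s2} deals with weak solutions and the comparison estimate. Section \ref{s3} contains a Carleman estimate and a spectral inequality for $A$, from which we obtain linear controls in Section \ref{s4}. Theorem \ref{main} is proved in Section \ref{s5}, and the other results in Section \ref{s6}.

\section{Existence of solutions and comparison with the linear problem}\label{s2}

We use the following standard consequence of mollification in time \cite[Chapter II]{CV}. If $w$ belongs to $L^2(I;\HH^1)\cap L^{p+1}(I;\LL^{p+1})$ and $w'$ belongs to the dual of this space, then $w\in C(\overline I;\LL^2)$, and $\|w\|^2$ is absolutely continuous with derivative $2\Re\langle w',w\rangle$.

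\begin{proposition}\label{exist}
Let $u_0\in\LL^2$ and $h\in L^2(I;\LL^2)$. Then \eqref{eq} has a weak solution, and every weak solution satisfies
\begin{equation}\label{energy}
\frac12\frac d{dt}\|u\|^2+\fa(u)+c\|u\|_{p+1}^{p+1}=\Re(h,u).
\end{equation}
A weak solution also exists for the feedback $h=-Vu$, where $0\leq V\in\LL^\infty$.
\end{proposition}

\begin{proof}
Identity \eqref{energy} follows from the fact just recalled. The Galerkin approximations $u_n$, with values in $\E_n$, also satisfy it. They are therefore bounded in $L^\infty(I;\LL^2)\cap L^2(I;\HH^1)\cap L^{p+1}(I;\LL^{p+1})$. For fixed $\mu$, the functions $\Pi_\mu u_n$ are equicontinuous by \eqref{bern}, and $(1-\Pi_\mu)u_n$ is $O(\mu^{-1})$ in $L^2(I;\LL^2)$. Hence a subsequence converges in $L^2(I;\LL^2)$ and almost everywhere to some $u$, and $F(u_n)\rightharpoonup F(u)$ in $L^{(p+1)/p}$.

Thus $u$ satisfies the equation against every $e_j$. The $e_j$ span a dense subspace of $\HH^1\cap\LL^{p+1}$. Indeed, $e^{-tA}v\to v$ in this space as $t\to0$, and $\Pi_\mu e^{-tA}v\to e^{-tA}v$ in $\HH^1\cap\LL^\infty$ as $\mu\to\infty$.
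\end{proof}

For all $y,w\in\mathbb C$ we have
\begin{align}
|F(y+w)-F(y)|&\leq C\big(|y|^{p-1}|w|+|w|^p\big),\label{F1}\\
\Re\big[(F(y+w)-F(y))\overline w\big]&\geq\frac c2|w|^{p+1}-C|y|^{p-1}|w|^2.\label{F2}
\end{align}
The first inequality follows from the mean value theorem. In the second we may assume $|w|=1$, by homogeneity. It then holds by continuity when $|y|$ is small, and by \eqref{F1} otherwise.

Put $\bar p=\min(p,2)$. On a space-time region of bounded measure, and for $0\le E\leq1$,
\begin{equation}\label{Lp}
\iint\big(|w|^2+|w|^{p+1}\big)\leq CE^2\quad\Longrightarrow\quad\iint|w|^p\leq C'E^{\bar p}.
\end{equation}
For $p\geq2$ this holds because $|w|^p\leq|w|^2+|w|^{p+1}$, and for $p<2$ by H\"older's inequality.

\begin{remark}\label{rem:unique}
Let $p=3$, and let $u,v$ be weak solutions with the same data. By \eqref{F2}, $w=u-v$ satisfies $\frac12\frac d{dt}\|w\|^2+\fa(w)\leq C\|v\|_4^2\|w\|_4^2$. The Gagliardo-Nirenberg and Gronwall inequalities give $w=0$ if $d=2$, or if $d=3$ and $v\in L^\infty(0,T;\HH^1)$. So, for $d\leq3$ and $u_0$ small in $\HH^1$, the solution in Theorem \ref{main} is the strong solution constructed in \cite[Section 2]{CMM}.
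\end{remark}

The next lemma takes the place of the usual fixed point or local inversion argument.

\begin{lemma}\label{compare}
Let $0<\tau\leq1$, $I=(0,\tau)$, $h\in L^2(I;\LL^2)$ and $y\in H^1(I;\LL^2)\cap L^2(I;\HH^2)$. Assume that $y(0)=0$, that $|y|\leq\rho\leq1$, and that $y$ and $h$ vanish for $t\geq\tau/2$. Put
\[
f=h-y'-\kappa Ay-F(y),
\]
and let $z$ solve $z'+\kappa Az=f$, $z(0)=u_0$. If $\|u_0\|+\|f\|_{L^2(I;\LL^2)}\leq E\leq1$, then every weak solution of \eqref{eq} satisfies, for all $\mu\geq1$,
\begin{equation}\label{comp}
\|u(\tau)\|\leq\|\Pi_\mu z(\tau/2)\|+C\mu^d\big(\rho^{p-1}E+E^{\bar p}\big)+C\tau^{-1/2}\mu^{-1}E.
\end{equation}
\end{lemma}

\begin{proof}
The function $w=u-y$ solves $w'+\kappa Aw+G=f$, $w(0)=u_0$, where $G=F(y+w)-F(y)$. Testing with $w$, and using \eqref{F2} and Gronwall's lemma, we get
\begin{equation}\label{wbound}
\sup_I\|w\|^2+\int_I\big(\fa(w)+\|w\|_{p+1}^{p+1}\big)dt\leq CE^2.
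\end{equation}
By \eqref{F1} and \eqref{Lp}, $\int_I\|G\|_1dt\leq C(\rho^{p-1}E+E^{\bar p})$. Since
\[
\Pi_\mu(w-z)(t)=-\int_0^te^{-(t-s)\kappa A}\Pi_\mu G(s)\,ds,
\]
it follows from \eqref{bern} that $\|\Pi_\mu(w-z)(t)\|$ is bounded by the second term in \eqref{comp}.

By \eqref{wbound}, there is $t\in(\tau/2,\tau)$ with $\fa(w(t))\leq CE^2/\tau$. At this time, $\|(1-\Pi_\mu)w(t)\|$ is bounded by the third term in \eqref{comp}. Finally, $y$, $h$ and $f$ vanish on $(\tau/2,\tau)$. Hence $\|\Pi_\mu z(t)\|\leq\|\Pi_\mu z(\tau/2)\|$, and $\|u(\tau)\|\leq\|u(t)\|=\|w(t)\|$ by \eqref{energy}.
\end{proof}

\section{A Carleman estimate and a spectral inequality for dynamic boundary conditions}\label{s3}

We call an open cube $B$ \emph{admissible} if the closed ball with the same centre and radius $\operatorname{diam}B$ lies in $\Omega$.

\begin{proposition}\label{spec}
For each admissible cube $B$ there is $C>0$ such that
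\[
\|v\|\leq e^{C\mu}\|v\|_{L^1(\omega')}
\]
for all $\mu\geq1$, all $v\in\E_\mu$ and all measurable $\omega'\subset B$ with $|\omega'|\geq|B|/2$.
\end{proposition}

We follow the elliptic extension method of \cite{LR,JL}. As in \cite{MMS,CMM}, the surface diffusion absorbs the tangential gradient. Microlocal Carleman estimates near smooth boundaries with such conditions are in \cite{Buffe}; the direct argument below needs only a $C^2$ boundary.

By \cite[Lemma 1.1]{FI}, there is $\eta^0\in C^2(\overline\Omega)$ with $\eta^0>0$ in $\Omega$, $\eta^0=0$ on $\Gamma$, and $\nabla\eta^0\neq0$ on $\overline\Omega\setminus B$. Set
\[
b_0=\min(a,b),\qquad \epsilon_0=\frac12\sqrt{b_0/a}\,\min_\Gamma|\nabla\eta^0|,\qquad S=3+\|\eta^0\|_\infty/\epsilon_0,
\]
and $X=(-S,S)\times\Omega$, $X_B=(-S,S)\times B$, $\Sigma=(-S,S)\times\Gamma$. In this section only, $\nabla$ and $\Delta$ act on all the variables $(\sigma,x)\in X$, and $\nabla_\Sigma=(\ps,\nabla_\Gamma)$. Define
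\[
\psi(\sigma,x)=\eta^0(x)-\epsilon_0\sqrt{1+\sigma^2},\qquad\varphi=e^{\lambda\psi},\qquad \mathcal LU=a\ps^2U+b\Delta_\Gamma U-a\pnu U.
\]
Here $\lambda$ is fixed so that $\lambda|\nabla\eta^0|^2\geq4M_0$ on $\overline\Omega\setminus B$, where $M_0\geq1$ bounds the norm of the Hessian $\psi''$. The choice of $S$ gives
\begin{equation}\label{levels}
\varphi\leq\varphi_0:=e^{-2\lambda\epsilon_0}\ \text{ if }|\sigma|\geq S-1,\qquad\varphi\geq\varphi_1:=e^{-\sqrt2\lambda\epsilon_0}>\varphi_0\ \text{ if }|\sigma|\leq1.
\end{equation}

\begin{theorem}\label{carl}
There exist $C,s_0>0$ such that, for all $s\geq s_0$ and $U\in C_c^\infty((-S,S);\HH^2)$,
\[
s^3\int_Xe^{2s\varphi}|U|^2+s^3\int_\Sigma e^{2s\varphi}|U|^2\leq C\int_Xe^{2s\varphi}|\Delta U|^2+C\int_\Sigma e^{2s\varphi}|\mathcal LU|^2+Cs^3\int_{X_B}e^{2s\varphi}|U|^2.
\]
\end{theorem}

\begin{proof}
We may assume that $U$ is real.

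\step1 \emph{Conjugation.} Choose $g\in C^1(\overline X)$ with $3M_0\lambda\varphi\leq g-\Delta\varphi\leq4M_0\lambda\varphi$. Put $w=e^{s\varphi}U$ and
\[
P_1w=\Delta w+s^2|\nabla\varphi|^2w,\qquad P_2w=-2s\nabla\varphi\cdot\nabla w-sgw.
\]
Then $P_1w+P_2w=e^{s\varphi}\Delta U+s(\Delta\varphi-g)w$, so that
\begin{equation}\label{c1}
\int_XP_1w\,P_2w\leq\int_Xe^{2s\varphi}|\Delta U|^2+Cs^2\int_Xw^2.
\end{equation}
Integration by parts shows that the left side equals $\mathcal I+\mathcal B$, where
\begin{align*}
\mathcal I={}&s\int_X\Big(2\varphi''(\nabla w,\nabla w)+(g-\Delta\varphi)|\nabla w|^2+w\nabla g\cdot\nabla w\Big)\\
&+s^3\int_X\Big(2\varphi''(\nabla\varphi,\nabla\varphi)-(g-\Delta\varphi)|\nabla\varphi|^2\Big)w^2,\\
\mathcal B={}&\int_\Sigma\Big(-2s\,\pnu w\,\nabla\varphi\cdot\nabla w+s\,\pnu\varphi|\nabla w|^2-s^3\pnu\varphi|\nabla\varphi|^2w^2-sgw\,\pnu w\Big).
\end{align*}

\step2 \emph{Interior terms.} We have $\varphi''=\lambda\varphi(\lambda\nabla\psi\otimes\nabla\psi+\psi'')$. Hence $\varphi''\geq-M_0\lambda\varphi$ in $X$, and $\varphi''(\nabla\varphi,\nabla\varphi)\geq3M_0\lambda\varphi|\nabla\varphi|^2$ in $X\setminus X_B$. By the choice of $g$, for large $s$,
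\begin{equation}\label{c2}
\mathcal I\geq C^{-1}\int_X\big(s|\nabla w|^2+s^3w^2\big)-Cs^3\int_{X_B}w^2.
\end{equation}

\step3 \emph{Boundary terms.} On $\Sigma$, the function $\N=-\pnu\varphi=\lambda\varphi|\nabla\eta^0|$ is positive and $C^1$. Moreover $\nabla_\Gamma\varphi=0$ and $|\ps\varphi|\leq\frac12\sqrt{b_0/a}\,\N\leq\N/2$. Consequently,
\begin{align*}
\mathcal B&=\int_\Sigma\Big(s\N|\pnu w|^2-s\N|\nabla_\Sigma w|^2-2s\,\ps\varphi\,\pnu w\,\ps w+s^3\N|\nabla\varphi|^2w^2-sgw\,\pnu w\Big)\\
&\geq\int_\Sigma\Big(\frac s2\N|\nabla w|^2-2s\N|\nabla_\Sigma w|^2+s^3\N^3w^2-Cs|w||\nabla w|\Big).
\end{align*}
To estimate the negative gradient term, we integrate by parts on $\Sigma$:
\[
-\int_\Sigma\N e^{2s\varphi}U\,\mathcal LU=\int_\Sigma\N\Big(a|\ps w|^2+b|\nabla_\Gamma w|^2-as^2|\ps\varphi|^2w^2\Big)+\int_\Sigma O\big(|w||\nabla w|+sw^2\big).
\]
The last integral collects the normal derivative and the derivatives of $\N$. It follows that
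\[
\int_\Sigma\N|\nabla_\Sigma w|^2\leq\frac{s^2}4\int_\Sigma\N^3w^2+C\int_\Sigma\big(|w||\nabla w|+sw^2+|w|\,e^{s\varphi}|\mathcal LU|\big).
\]
Inserting this and using Young's inequality, we obtain, for large $s$,
\begin{equation}\label{c3}
\mathcal B\geq C^{-1}\int_\Sigma\big(s|\nabla w|^2+s^3w^2\big)-C\int_\Sigma e^{2s\varphi}|\mathcal LU|^2.
\end{equation}
The theorem follows from \eqref{c1}, \eqref{c2} and \eqref{c3}.
\end{proof}

We also need two known interior estimates.
\begin{itemize}
\item[(a)] \emph{Stability of the Cauchy problem} (see \cite{ARRV}). Let $O\subset\R^{d+1}$ be a connected open set containing $\{0\}\times\overline B$, and let $O'\Subset O$. There are $C>0$ and $\vartheta\in(0,1)$ such that every harmonic function $U$ in $O$ which vanishes on $\{0\}\times B$ satisfies
\[
\|U\|_{L^2(O')}\leq C\|\ps U(0,\cdot)\|_{L^2(B)}^\vartheta\|U\|_{L^2(O)}^{1-\vartheta}.
\]
\item[(b)] \emph{Propagation of smallness} (\cite{Vessella}; \cite[Theorem 4]{AEWZ}). Suppose that, for every $n\ge0$, the derivatives of order $n$ of $v$ are bounded by $M\,n!\,C_*^n$ on a ball $B_{2R}$. If $\omega'\subset B_R$ and $|\omega'|\geq m_0>0$, then $\|v\|_{L^\infty(B_R)}\leq C\|v\|_{L^1(\omega')}^\vartheta M^{1-\vartheta}$. Here $C$ and $\vartheta\in(0,1)$ depend only on $d,R,C_*,m_0$.
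\end{itemize}

\begin{proof}[Proof of Proposition \ref{spec}]
We may assume that $v=\sum v_je_j$ is real. Let
\[
U(\sigma)=\sum_{\lambda_j\leq\mu^2}v_j\,\frac{\sinh(\sigma\sqrt{\lambda_j/a})}{\sqrt{\lambda_j/a}}\,e_j,
\]
where the quotient means $\sigma$ if $\lambda_j=0$. Then $a\ps^2U=AU$, that is, $\Delta U=0$ and $\mathcal LU=0$. Also $U(0)=0$, $\ps U(0)=v$, $\|U(\sigma)\|\geq|\sigma|\|v\|$, and
\[
\|U(\sigma)\|+\|\ps U(\sigma)\|\leq e^{C\mu}\|v\|\qquad\text{for }|\sigma|\leq S+1.
\]
Apply Theorem \ref{carl} to $\chi(\sigma)U$, where $\chi\in C_c^\infty(-S,S)$ equals $1$ for $|\sigma|\leq S-1$. By \eqref{levels},
\[
e^{s\varphi_1}\|v\|\leq e^{s\varphi_0+C\mu}\|v\|+Ce^{Cs}\|U\|_{L^2(X_B)}.
\]
Taking for $s$ a large multiple of $\mu$ gives $\|v\|\leq e^{C\mu}\|U\|_{L^2(X_B)}$. By (a), with $O=(-S-1,S+1)\times\Omega$ and $O'=X_B$, we deduce $\|v\|\leq e^{C\mu}\|v\|_{L^2(B)}$.

By the interior estimates for harmonic functions, $v$ satisfies the hypothesis of (b) with $2R=\operatorname{diam}B$ and $M=e^{C\mu}\|v\|$. Hence $\|v\|\leq e^{C\mu}\|v\|_{L^1(\omega')}^\vartheta\|v\|^{1-\vartheta}$, which gives the result.
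\end{proof}

\section{Observability and null controllability of the linear system}\label{s4}

We need a control cost which is uniform over all sets of high density. We obtain it by the telescoping argument of \cite{Miller,AEWZ}. Put $\theta_0=1/64$.

\begin{proposition}\label{linear}
For each admissible cube $B$ there is $C_B>0$ with the following property. Let $0<\tau\leq1$, and let $\D'\subset B\times(0,\tau)$ satisfy $|\D'|\geq(1-\theta_0)|B|\tau$. Then $\zeta(t)=e^{-t\overline\kappa A}\zeta_0$ satisfies
\begin{equation}\label{obs}
\|\zeta(\tau)\|\leq e^{C_B/\tau}\|\zeta\|_{L^1(\D')}\qquad\text{for all }\zeta_0\in\LL^2.
\end{equation}
Moreover, for each $u_0\in\LL^2$ there is $k\in L^\infty(\D')$, with $\|k\|_{L^\infty}\leq e^{C_B/\tau}\|u_0\|$, such that the solution of $z'+\kappa Az=k$, $z(0)=u_0$, vanishes at time $\tau$.
\end{proposition}

\begin{proof}
\step1 \emph{Choice of times.} Let $\D'_t$ be the section of $\D'$ at time $t$, and let $Z=\{t\in(0,\tau):|\D'_t|<|B|/2\}$. Then $|Z|\leq2\theta_0\tau$. By the one-sided maximal inequality, the set of $t$ such that $|Z\cap(t,t+l)|>l/8$ for some $l>0$ has measure at most $8|Z|\leq\tau/4$. Choose $t_*\in(0,\tau/2)$ outside this set. Put $l_n=2^{-n-1}\tau$ and $t_n=t_*+l_n$ for $n\geq0$. The set $J_n=(t_*+3l_n/4,t_n)\setminus Z$ has measure at least $l_n/8$.

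\step2 \emph{Observability.} For $t\in J_n$ we have $t-t_{n+1}\geq l_n/4$. Proposition \ref{spec}, applied to $\Pi_\mu\zeta(t)$, gives a constant $C_1\geq1$ such that
\[
\|\zeta(t_n)\|\leq\|\zeta(t)\|\leq e^{C_1\mu}\Big(\|\zeta(t)\|_{L^1(\D'_t)}+e^{-\mu^2l_n/4}\|\zeta(t_{n+1})\|\Big).
\]
Take $\mu=12C_1/l_n$ and $C_2=12C_1^2$, so that $C_1\mu=C_2/l_n$ and $\mu^2l_n/4=3C_2/l_n$. Average over $J_n$ and multiply by $e^{-2C_2/l_n}$. Since $8l_n^{-1}e^{-C_2/l_n}\leq1$, we find
\[
e^{-2C_2/l_n}\|\zeta(t_n)\|-e^{-2C_2/l_{n+1}}\|\zeta(t_{n+1})\|\leq\int_{J_n}\|\zeta(t)\|_{L^1(\D'_t)}\,dt.
\]
Summing over $n$ proves \eqref{obs} with $C_B=4C_2$.

\step3 \emph{Duality.} Inequality \eqref{obs} also holds for the image of $\D'$ under $t\mapsto\tau-t$. The Hahn-Banach theorem then gives $k$, with the stated bound, such that
\[
(u_0,\zeta(\tau))+\iint_{\D'}k(x,t)\overline{\zeta(x,\tau-t)}\,dx\,dt=0\qquad\text{for all }\zeta_0\in\LL^2.
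\]
The left side equals $(z(\tau),\zeta_0)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\subsection{Pulses generated by a real control}
Let $Q=(0,1)^d\times(0,1)$. For real $s$, write $[s]=|s|^{p-1}s$.

\begin{lemma}\label{pulse}
Let $(\alpha,\gamma)\neq(0,0)$, and let $N\geq2$ be an integer. There exist $\theta_1,L_1,C>0$ with the following property. For every measurable $G\subset Q$ with $|Q\setminus G|\leq\theta_1$ and every $L\geq L_1$, there are a real function $H$ vanishing outside $G$, and a function $Y\in H^1(\R;L^2(\R^d))\cap L^2(\R;H^2(\R^d))$ compactly supported in $\{|x|<L/4,\ |t|<L^2/4\}$, such that
\begin{gather*}
\|H\|_{L^\infty}+\|Y\|_{L^\infty}+\|Y\|_{L^p}\leq C,\qquad \Im\iint F(Y)\,dx\,dt\geq1,\\
\|(\pt-a\kappa\Delta)Y-H\|_{L^\infty}\leq CL^{-N}.
\end{gather*}
\end{lemma}

\begin{proof}
\step1 \emph{A smooth pulse.} Let $P\neq0$ be a differential operator with constant real coefficients. There is a real test function $\phi$ with $\int[P\phi]\neq0$. Otherwise, differentiation with respect to $\phi$ would give $P^*(|P\phi|^{p-1})=0$ for all $\phi$. Since $|P\phi|^{p-1}$ has compact support, the Fourier transform would give $P\phi=0$ for all $\phi$, which is false.

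For a real test function $\Phi$ on $\R^{d+1}$, set
\[
Y_0=(\pt-a\overline\kappa\Delta)\pt^N\Phi,\qquad H_0=(\pt-a\kappa\Delta)Y_0=\big(\pt^2-2a\Delta\pt+a^2|\kappa|^2\Delta^2\big)\pt^N\Phi.
\]
Note that $H_0$ is real. Take $\Phi=\phi_1(x/\ell)\phi_2(t)$, and let $J(\ell)=\Im\iint F(Y_0)$. A change of variables gives
\begin{align*}
\lim_{\ell\to\infty}\ell^{-d}J(\ell)&=c\gamma\int[\phi_1]\,dx\int[\phi_2^{(N+1)}]\,dt,\\
\lim_{\ell\to0}\ell^{2p-d}J(\ell)&=c\,a^p|\kappa|^{p-1}(\alpha-\gamma)\int[\Delta\phi_1]\,dx\int[\phi_2^{(N)}]\,dt.
\end{align*}
One of $\gamma$ and $\alpha-\gamma$ is nonzero, so we can choose $\phi_1,\phi_2,\ell$ with $J(\ell)\neq0$. After a parabolic dilation, a translation and multiplication by a real number, we may assume that $\Phi\in C_c^\infty(Q)$ and $\Im\iint F(Y_0)=2$.

\step2 \emph{Restriction to $G$.} Let $\mathcal P$ be the space of real polynomials in $(x,t)$ of degree less than $N$. The function $H_0$ is orthogonal to $\mathcal P$ in $L^2(Q)$. Let $P_G$ be its orthogonal projection onto $\mathcal P$ in $L^2(G)$. As $|Q\setminus G|\to0$, the Gram matrix of a basis of $\mathcal P$ in $L^2(G)$ tends to an invertible matrix, and so $P_G\to0$. Hence
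\[
H=\one_G(H_0-P_G)
\]
is real, orthogonal to $\mathcal P$ and uniformly bounded, and it tends to $H_0$ in $L^1$.

Let $\mathcal G=\one_{t>0}(4\pi a\kappa t)^{-d/2}e^{-|x|^2/(4a\kappa t)}$ be the fundamental solution of $\pt-a\kappa\Delta$, and let $W=\mathcal G*H$. Since $\mathcal G$ is locally integrable, $W$ is bounded on bounded sets uniformly in $G$, and it tends to $\mathcal G*H_0=Y_0$ locally uniformly.

The kernel $\mathcal G$ is smooth away from the origin and parabolically homogeneous of degree $-d$. Taylor's formula for $\mathcal G$ and $\nabla\mathcal G$, together with the orthogonality of $H$ to $\mathcal P$, therefore gives
\begin{equation}\label{decay}
|W|+|\nabla W|\leq C\big(|x|+|t|^{1/2}\big)^{-d-N}
\end{equation}
outside a fixed bounded set. The right side is in $L^p$ there, because $(d+N)p>d+2$.

\step3 \emph{Truncation.} Fix $\chi\in C_c^\infty(\{|x|<1/4,\ |t|<1/4\})$ equal to $1$ near the origin, and put $Y=\chi(x/L,t/L^2)W$. For large $L$, the cutoff equals $1$ on $Q$, and its derivatives are supported where $|x|+|t|^{1/2}\geq L/C$. So \eqref{decay} gives the bound on $(\pt-a\kappa\Delta)Y-H$. The regularity of $Y$ follows by Fourier transform, since $Y$ and $(\pt-a\kappa\Delta)Y$ are in $L^2$.

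Finally, $Y\to Y_0$ in $L^p$ as $|Q\setminus G|\to0$ and $L\to\infty$, by dominated convergence. Hence $\Im\iint F(Y)\to2$.
\end{proof}

\subsection{Superlinear decay on one interval}
Fix
\[
\beta=\frac{\min(p-1,1)}{20p(d+3)}
\]
and an integer $N\geq2(d+2)/\beta$. Let $\theta_1$ be given by Lemma \ref{pulse}; if $\alpha=\gamma=0$, take $\theta_1=1$. Put $\theta_2=\min(\theta_0/2,4^{-d-1}\theta_1)$ and $\theta=\theta_2^2/2$. None of these numbers depends on $B$ or $\D$.

\begin{proposition}\label{onestep}
For each admissible cube $B$ there is $M\geq2C_B$ with the following property. Let $0<\tau\leq1$, and assume that
\[
|(B\times(0,\tau))\setminus\D|\leq\theta|B|\tau,\qquad\eps:=\|u_0\|\leq e^{-M/\tau}.
\]
Then there is a control $h$, vanishing outside $\D$, with $\|h\|_{L^\infty}\leq e^{2C_B/\tau}\eps$, such that every weak solution of \eqref{eq} satisfies
\[
\|u(\tau)\|\leq\eps^{1+\beta}.
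\]
If $(\alpha,\gamma)\neq(0,0)$, the same decay is achieved by a real control, vanishing outside $\D$, with $\|h\|_{L^\infty}\leq\eps^{1/(2p)}$.
\end{proposition}

\begin{proof}
If $\eps=0$ we take $h=0$. Otherwise, set
\[
K=\eps^{-\beta},\qquad\mu=K^5,\qquad R=K^{-5d-13},\qquad L=K^{1/(d+2)},\qquad r=R/L.
\]
Since $K\geq e^{\beta M/\tau}$, for large $M$ the number $K$ exceeds $e^{2C_B/\tau}$, $2/\tau$ and any prescribed constant. The constants $C$ below do not depend on $\eps$, $\tau$, $M$ or $\D$. The choice of $\beta$ and $N$ gives
\begin{equation}\label{param}
K^{5d+6}\eps^{1-1/p}\leq1,\qquad K^{10d+30}\eps^{1/(2p)}\leq1,\qquad L^{-N}\leq\eps^2.
\end{equation}

\step1 \emph{A linear control.} Divide $\mathcal C=B\times(0,\tau/2)$ into congruent boxes $Q_j$, with spatial sides in $[R,2R]$ and time length in $[R^2,2R^2]$. Discard the boxes with $|Q_j\setminus\D|>\theta_2|Q_j|$. Since $|\mathcal C\setminus\D|\leq\theta_2^2|\mathcal C|$, their total measure is at most $\theta_2|\mathcal C|$. From now on, $j$ runs over the remaining boxes.

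The set $\D'=\D\cap\bigcup_jQ_j$ satisfies $|\mathcal C\setminus\D'|\leq2\theta_2|\mathcal C|\leq\theta_0|\mathcal C|$. Proposition \ref{linear} gives a complex control $k$ on $\D'$ which steers the linear equation from $u_0$ to zero at time $\tau/2$, with
\[
\|k\|_{L^\infty}\leq e^{2C_B/\tau}\eps\leq K\eps.
\]

\step2 \emph{The complex case.} In both cases we shall apply Lemma \ref{compare} with $E=CK^2\eps$ and $\rho=C(K^2\eps)^{1/p}$, which are at most $1$ for large $M$. Since $\bar p\geq2-1/p$, \eqref{param} gives
\[
\mu^d\big(\rho^{p-1}E+E^{\bar p}\big)\leq CK^{5d+4}\eps^{2-1/p}\leq CK^{-2}\eps,\qquad \tau^{-1/2}\mu^{-1}E\leq CK^{-2}\eps.
\]
Thus \eqref{comp} becomes
\begin{equation}\label{red}
\|u(\tau)\|\leq\|\Pi_\mu z(\tau/2)\|+CK^{-2}\eps.
\end{equation}
If complex controls are allowed, take $h=k$ and $y=0$. Then $z(\tau/2)=0$, and $\|u(\tau)\|\leq K^{-1}\eps=\eps^{1+\beta}$.

\step3 \emph{Construction of the real control.} Let $Q_j'$ be the box concentric with $Q_j$ whose sides are half as long. As $L\geq2$, it contains disjoint translates of $(0,r)^d\times(0,r^2)$ of total measure at least $4^{-d-1}|Q_j|$. In one of them, with lower corner $(x_j,t_j)$, the complement of $\D$ has density at most $4^{d+1}\theta_2\leq\theta_1$. Apply Lemma \ref{pulse} to
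\[
G_j=\{(x,t)\in Q:(x_j+rx,t_j+r^2t)\in\D\}.
\]
We obtain $Y_j$ and $H_j$. The number $J_j=\iint F(Y_j)$ satisfies $|J_j|\leq C$ and $\Im J_j\geq1$.

Let $k_j=\iint_{Q_j}k$, so that $|k_j|\leq K\eps|Q_j|$. Define $\rho_j\in\R$ and $h_j$ by
\begin{equation}\label{match}
[\rho_j]\,r^{d+2}\,\Im J_j=-\Im k_j,\qquad h_j\,|Q_j\cap\D|=k_j+[\rho_j]\,r^{d+2}J_j.
\end{equation}
The first relation makes $h_j$ real. Moreover,
\begin{equation}\label{sizes}
|\rho_j|^pr^{d+2}\leq K\eps|Q_j|,\qquad|\rho_j|^p\leq CK\eps L^{d+2}=CK^2\eps,\qquad|h_j|\leq CK\eps.
\end{equation}
Set
\begin{gather*}
y_j=\rho_jY_j\Big(\frac{x-x_j}r,\frac{t-t_j}{r^2}\Big),\qquad y=\sum_jy_j,\\
h=\sum_j\bigg(h_j\one_{Q_j\cap\D}+\frac{\rho_j}{r^2}H_j\Big(\frac{x-x_j}r,\frac{t-t_j}{r^2}\Big)\bigg).
\end{gather*}
Each $y_j$ is compactly supported in $\{|x-x_j|<R/4,\ |t-t_j|<R^2/4\}\subset Q_j$. Hence $|y|\leq\rho$, $F(y)=\sum_jF(y_j)$ and $Ay=-a\Delta y$. The control $h$ is real and vanishes outside $\D'$. By \eqref{sizes} and \eqref{param},
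\[
\|h\|_{L^\infty}+\rho r^{-2}\leq CK^{10d+29}\eps^{1/p}\leq\eps^{1/(2p)}.
\]

\step4 \emph{The effective force.} The source term of Lemma \ref{compare} is $f=f_1+f_2$, where
\[
f_1=\sum_j\big(h_j\one_{Q_j\cap\D}-F(y_j)\big),\qquad\|f_2\|_{L^\infty}\leq C\rho r^{-2}L^{-N}\leq C\eps^2.
\]
By \eqref{sizes}, $\|f_1\|_{L^\infty}\leq CK^2\eps$ and $\|f_1\|_{L^1}\leq CK\eps$. In particular, Lemma \ref{compare} applies and \eqref{red} holds. Since $\iint F(y_j)=[\rho_j]r^{d+2}J_j$, \eqref{match} gives
\begin{equation}\label{mean}
\iint_{Q_j}(f_1-k)\,dx\,dt=0\qquad\text{for every }j.
\end{equation}

Let $v\in\E_\mu$ with $\|v\|=1$, and put $\zeta(t)=e^{-(\tau/2-t)\overline\kappa A}v$. As $k$ is a null control for $u_0$,
\[
(z(\tau/2),v)=\iint_{\mathcal C}(f-k)\overline\zeta\,dx\,dt.
\]
By \eqref{bern}, the functions $\zeta$, $A\zeta$ and $\pt\zeta$ are bounded by $C\mu^{d+2}$. The interior gradient estimate for the Laplacian gives the same bound for $\nabla\zeta$ on $\mathcal C$. So the oscillation of $\zeta$ on each $Q_j$ is at most $C\mu^{d+2}R$. Using \eqref{mean}, we conclude that
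\[
\|\Pi_\mu z(\tau/2)\|\leq C\mu^{d+2}R\,\|f_1-k\|_{L^1}+C\eps^2\leq CK^{-2}\eps.
\]
Together with \eqref{red}, this gives $\|u(\tau)\|\leq K^{-1}\eps=\eps^{1+\beta}$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
\step1 \emph{Choice of the intervals.} Let $\theta'=\theta\beta/(1+\beta)$. By the Lebesgue density theorem, there are an admissible cube $B$ and an interval $J\subset(0,T)$ with $|(B\times J)\setminus\D|<\theta'|B||J|$. The function $t\mapsto|B\setminus\D_t|$ then has a Lebesgue point $t_*\in J$ at which its value is less than $\theta'|B|$. So there is $0<l\leq\min(1,t_*)$ such that
\begin{equation}\label{dens}
|(B\times(t_*-l',t_*))\setminus\D|\leq\theta'|B|\,l'\qquad\text{for }0<l'\leq l.
\end{equation}
Put
\[
t_n=t_*-l(1+\beta)^{-n},\qquad\tau_n=t_{n+1}-t_n=\frac\beta{1+\beta}(t_*-t_n),\qquad\delta=e^{-M/\tau_0}.
\]
By \eqref{dens}, each interval $(t_n,t_{n+1})$ satisfies the density hypothesis of Proposition \ref{onestep}, after a translation in time.

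\step2 \emph{Proof of (i) and (ii).} Let $\eps=\|u_0\|\leq\delta$. Take $h=0$ on $(0,t_0)$, so that $\|u(t_0)\|\leq\eps$. On $(t_n,t_{n+1})$, use the control which Proposition \ref{onestep} associates with $u(t_n)$, and any corresponding weak solution. By induction,
\[
\|u(t_n)\|\leq\eps^{(1+\beta)^n}\leq e^{-M/\tau_n},
\]
so the construction continues for all $n$.

The real controls are bounded by $\eps^{1/(2p)}$. Since $M\geq2C_B$, the complex ones are bounded by
\[
\big(e^{2C_B/\tau_0}\eps\big)^{(1+\beta)^n}\leq e^{2C_B/\tau_0}\eps.
\]
By \eqref{energy}, $u\in L^2(0,t_*;\HH^1)\cap L^{p+1}(0,t_*;\LL^{p+1})$. Hence $u$ is a weak solution on $(0,t_*)$, continuous in $\LL^2$ up to $t_*$, and $u(t_*)=\lim u(t_n)=0$. Take $h=0$ on $(t_*,T)$. Then $u$ stays equal to zero, by \eqref{energy}.

\step3 \emph{Proof of (iii).} Let $\alpha=\gamma=0$, let $h$ be real, and let $u$ be any weak solution with $u_0=i\eps$. Then $v=\Im u$ solves
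\[
v'+Av+Vv=0,\qquad v(0)=\eps,\qquad V=c|u|^{p-1}\in L^1(0,T;\LL^1).
\]
For $s>0$, define $\Theta$ by $\Theta(0)=-\log s$ and $\Theta'(\xi)=-1/(s+\xi^+)$. The function $\Theta'$ is bounded, Lipschitz and nondecreasing. By mollification in time, we may therefore test the equation with $\Theta'(v)$, and $\fa(v,\Theta'(v))\geq0$. This gives
\[
\frac d{dt}\int\Theta(v)\,dm\leq\int\frac{Vv}{s+v^+}\,dm\leq\int V\,dm.
\]
If $v(T)=0$, then $m(\overline\Omega)\log(1+\eps/s)\leq\iint V\,dm\,dt$ for all $s>0$. Letting $s\to0$ gives a contradiction.
\end{proof}

\section{Proofs of Theorem \ref{radius} and Proposition \ref{bzero}}\label{s6}

\begin{proof}[Proof of Theorem \ref{radius}]
\step1 \emph{Proof of (i).} Choose an admissible cube with $|B\setminus\omega|\leq\theta'|B|$. For $T\leq1$, \eqref{dens} holds with $t_*=l=T$. The preceding proof then gives $\delta=e^{-C/T}$, with $C=M(1+\beta)/\beta$.

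When $h=0$, \eqref{energy} and H\"older's inequality give $\frac12\frac d{dt}\|u\|^2\leq-c\,m(\overline\Omega)^{-(p-1)/2}\|u\|^{p+1}$. Hence
\[
\|u(t)\|\leq m(\overline\Omega)^{1/2}\big(c(p-1)t\big)^{-1/(p-1)}.
\]
So $\|u(T_1)\|\leq e^{-C}$ at a time $T_1$ independent of $u_0$, and we can take $T_0=T_1+1$.

\step2 \emph{Proof of (ii).} The obstruction is of the type found in \cite{AT,XZ}; here we establish it for all weak solutions. Let $B_\varrho\subset B_{2\varrho}\subset B_{3\varrho}\subset\Omega\setminus\omega$ be concentric balls. Take $\chi\in C_c^\infty(B_{3\varrho};[0,1])$ equal to $1$ on $B_{2\varrho}$. For $T\leq1$, set
\[
n=\frac{p+1}{p-1},\quad\Lambda=8a|\kappa|^2,\quad\Psi=\frac{\operatorname{dist}(x,B_\varrho)^2}{\Lambda(2T-t)},\quad\xi=\chi^ne^{-\Psi},\quad\eps=e^{-\varrho^2/(2\Lambda T)}.
\]
Then $2a|\kappa|^2|\nabla\Psi|^2\leq\pt\Psi$, and $e^{-2\Psi}\leq\eps^2$ on the support of $\nabla\chi$.

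Let $u$ be any weak solution, for any control. Test the equation with $\xi^2u$. The control does not contribute, and the Cauchy-Schwarz inequality gives
\begin{align*}
\frac12\frac d{dt}\int\xi^2|u|^2+c\int\xi^2|u|^{p+1}&\leq\int\big(a|\kappa|^2|\nabla\xi|^2+\xi\pt\xi\big)|u|^2\\
&\leq C\int e^{-2\Psi}|\nabla\chi|^2\chi^{2n-2}|u|^2\leq\frac c2\int\xi^2|u|^{p+1}+C\eps^2.
\end{align*}
In the last step we used Young's inequality and $\chi^{2n-2}|u|^2=(\chi^{2n}|u|^{p+1})^{2/(p+1)}$.

Now let $u_0=\eps\phi$, where $\phi\in C_c^\infty(B_\varrho)$ is fixed and $\|\phi\|=1$. Since $\xi=1$ on $B_\varrho$,
\[
\sup_{t\leq T}\int_{B_\varrho}|u|^2+\int_0^T\!\!\int_{B_\varrho}|u|^{p+1}\leq C\eps^2.
\]
Testing the equation with $\phi$ and using \eqref{Lp}, we get
\[
|(u(T),\phi)-\eps|\leq C\int_0^T\!\!\int_{B_\varrho}\big(|u|+|u|^p\big)\leq CT\eps+C\eps^{\bar p}.
\]
For small $T$ the right side is less than $\eps$. Hence $u(T)\neq0$, and $\delta_{\mathbb K}(T)\leq\eps$.

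\step3 \emph{Proof of (iii).} By the trace inequality, for each $\lambda>0$ there is $M_\lambda$ such that $\lambda\|v\|^2\leq\fa(v)+M_\lambda\|v\|_{L^2(\Omega)}^2$ on $\HH^1$. Use the control $h=-M_\lambda\one_\omega u$ on $(0,T/2)$, as Proposition \ref{exist} allows. Then $\|u(T/2)\|\leq e^{-\lambda T/2}\|u_0\|$ by \eqref{energy}. Taking $\lambda$ large, we conclude by (i).
\end{proof}

When $b=0$, there are eigenfunctions concentrated near $\Gamma$ whose eigenvalues grow only linearly in the tangential frequency. This is the mechanism familiar from the half-heat and Grushin equations; see \cite{Koenig}.

\begin{proof}[Proof of Proposition \ref{bzero}]
Let $P_n$ be a homogeneous harmonic polynomial of degree $n$, normalized in $L^2(\Gamma)$. For $s\in[0,2]$, put
\[
g_{n,s}(\xi)=\sum_{j\geq0}\frac{(-sn\xi/4)^j}{j!\,(n+d/2)(n+d/2+1)\cdots(n+d/2+j-1)}.
\]
Since $\Delta(P_n|x|^{2j})=4j(n+d/2+j-1)P_n|x|^{2j-2}$, the function $v=P_n(x)g_{n,s}(|x|^2)$ satisfies $-\Delta v=snv$. It is an eigenfunction of $A$, with eigenvalue $asn$, if $\pnu v=snv$ on $\Gamma$. This condition reads
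\[
1-s+\frac{2g_{n,s}'(1)}{n\,g_{n,s}(1)}=0.
\]
As $n\to\infty$, $g_{n,s}(\xi)\to e^{-s\xi/4}$ in $C^1([0,1])$, uniformly in $s$. So for large $n$ the equation has a root $s_n$, and $s_n\to1$. After normalization in $\LL^2$, we obtain bounded eigenfunctions $v_n$, with eigenvalues $\Lambda_n=as_nn$, such that $\|v_n\|_{L^2(|x|<\varrho)}\leq C\varrho^n$.

Suppose that all small data are steered to zero by controls with $\|h\|_{L^2(\D)}\leq C\|u_0\|$. For the linear system, such a bound follows from null controllability by the closed graph theorem. Take $u_0=\eps v_n$ and test the equation with $v_n$. By \eqref{energy} and \eqref{Lp},
\[
\eps e^{-\Lambda_nT}\leq C\eps\varrho^n+C\|v_n\|_\infty\,\eps^{\bar p},
\]
where the last term is absent in the linear case. Divide by $\eps$, let $\eps\to0$, and then let $n\to\infty$. We get $e^{-aT}\leq\varrho$, a contradiction.
\end{proof}

\end{document}
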